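\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sch}{\mathrm{sch}}

\begin{document}

\title{Spherical algebraic spaces are schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(G\) be a connected reductive group over an algebraically closed field of characteristic zero.
We prove that a normal separated algebraic space with a \(G\)-action is a scheme as soon as a Borel subgroup has a dense orbit.
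In particular, spherical Moishezon spaces are algebraic varieties, as Luna had shown when \(G\) is a torus.
We also determine the smallest complexity of a \(G\)-action on a normal separated algebraic space which is not a scheme: it is two if \(G\) is a torus, and one otherwise.
Finally, every homogeneous space of complexity at least two has a smooth proper embedding which is not a scheme.
\end{abstract}

\maketitle

\section{Introduction}

Contractions and quotients of algebraic varieties often exist only as algebraic spaces.
Over \(\bbC\), proper algebraic spaces are the same as Moishezon spaces, that is, compact complex spaces with as many algebraically independent meromorphic functions as their dimension allows \cite{Artin}.
There are normal surfaces and smooth threefolds of this kind which are not schemes \cite{Knutson}, \cite[Appendix~B]{Hartshorne}.
One may ask how large a group of symmetries must be to rule out such examples.

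The question matters for the combinatorial description of equivariant embeddings by Luna and Vust \cite{LV,Knop}.
That description starts from Sumihiro's theorem \cite{Sumihiro}, by which a normal variety with an action of a connected linear group is covered by stable quasi-projective open subsets.
For an algebraic space such a covering exists only if the space is a scheme, so the theory does not say whether it misses some embeddings.

Two results frame the problem.
Luna proved that a Moishezon variety which is almost homogeneous under a torus is a scheme \cite{Luna}.
On the other hand, Luna, Moser-Jauslin and Vust found almost homogeneous Moishezon threefolds under \(\PGL_2\) which are not schemes \cite{LMV}.
What separates the two situations is the \emph{complexity}, the codimension of a general orbit of a Borel subgroup: it is zero in the first case and one in the second.
Normal spaces of complexity zero are called \emph{spherical}.
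Compact K\"ahler spherical manifolds were studied by Huckleberry and Wurzbacher \cite{HW}, and Wedhorn \cite{Wedhorn} developed a theory of algebraic spaces whose geometric fibers are spherical varieties.
To our knowledge, it has remained open whether a spherical algebraic space, or a spherical Moishezon space, is always a scheme.
We answer this question in characteristic zero.

Below, \(k\) is an algebraically closed field of characteristic zero and \(G\) is a connected reductive group over \(k\).
A \emph{\(G\)-space} is an integral separated algebraic space of finite type over \(k\) with an algebraic action of \(G\).

\begin{thm}
\label{thm_spherical}
A normal \(G\)-space on which a Borel subgroup of \(G\) has a dense orbit is a scheme.
\end{thm}

The space is not assumed to be smooth or proper.
Colored fans therefore classify the normal separated embeddings of a spherical homogeneous space among all algebraic spaces.
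Another consequence is that analytic contractions of complete spherical varieties are algebraic varieties (Corollary~\ref{cor_contraction}).
The field has to be algebraically closed, since Galois descent for spherical varieties is not always effective in schemes \cite{Huruguen}.

We then determine how far the hypothesis on the complexity can be relaxed.

\begin{thm}
\label{thm_threshold}
\leavevmode
\begin{enumerate}
\item If \(G\) is a torus, every normal \(G\)-space of complexity one is a scheme, and some normal \(G\)-space of complexity two is not.
\item If \(G\) is not a torus, some smooth proper \(G\)-space of complexity one is not a scheme.
\item Every homogeneous space \(G/H\) of complexity at least two is the open orbit of a smooth proper \(G\)-space which is not a scheme.
\end{enumerate}
\end{thm}

Let us describe the proof of Theorem~\ref{thm_spherical}.
The slice theorem of Alper, Hall and Rydh \cite{AHR} gives affine \'etale charts at points with reductive stabilizer.
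Stabilizers in \(G\) are usually not reductive.
However, by the local structure theorem of Brion, Luna and Vust \cite{BLV}, each spherical orbit has a general point whose stabilizer in a suitable parabolic subgroup is reductive.
We obtain an affine \'etale chart which is equivariant under a Borel subgroup, and it remains to see that this chart has degree one.
Its function field is generated over that of the space by semi-invariants.
Using an invariant valuation centered on the orbit, we show that no new weights occur, and this forces the degree to be one.
A passage from \'etale slices to open charts also occurs in the work of Geraschenko and Satriano on toric stacks \cite{GS}.

Section~\ref{section_prelim} collects the facts on algebraic spaces and group actions that we need.
The charts are constructed in Section~\ref{section_charts}.
They are applied to spherical spaces in Section~\ref{section_spherical} and to torus actions in Section~\ref{section_torus}.
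Section~\ref{section_examples} contains the examples which are not schemes.

We leave two questions open.
Our proof does not cover positive characteristic, and we do not determine which homogeneous spaces of complexity exactly one have an embedding which is not a scheme.

\section{Preliminaries on algebraic spaces with a group action}
\label{section_prelim}

\subsection{Notation}

A \emph{variety} is an integral separated scheme of finite type over \(k\).
We fix a Borel subgroup \(B=TU\) of \(G\), with maximal torus \(T\) and unipotent radical \(U\).
A \emph{semi-invariant} is a non-zero eigenvector of \(B\).

Let \(X\) be a \(G\)-space.
We write \(X^{\sch}\) for its largest open subspace which is a scheme.
It is dense and \(G\)-stable, and it contains every point of codimension one \cite[Tag~0ADD]{Stacks}.
Hence \(X\) is a scheme if and only if \(X^{\sch}\) meets every \(G\)-orbit.
The orbits are locally closed and isomorphic to homogeneous spaces \(G/G_y\).

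The function field \(k(X)\) is that of \(X^{\sch}\).
The \emph{complexity} of \(X\) is the transcendence degree of \(k(X)^B\) over \(k\).
By Rosenlicht's theorem, it is the codimension of a general \(B\)-orbit.

\subsection{Three general lemmas}

\begin{lem}
\label{lem_open}
Let \(f:W\to X\) be an \'etale birational morphism from a variety to an integral algebraic space of finite type over \(k\).
Then \(f\) is an open immersion.
\end{lem}

\begin{proof}
The scheme \(W\times_X W\) is \'etale over \(W\), so each of its irreducible components dominates \(W\).
Its generic fiber is a single point, so it is irreducible.
The diagonal is open because \(f\) is \'etale, and closed because \(W\) is separated.
Thus \(f\) is an \'etale monomorphism, that is, an open immersion.
\end{proof}

The next statement is a form of Blanchard's lemma.

\begin{lem}
\label{lem_descent}
Let \(X\) be a \(G\)-variety, and let \(\pi:X\to X'\) be a proper surjective morphism with connected fibers onto a normal separated algebraic space of finite type.
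Then the action of \(G\) descends to \(X'\).
\end{lem}

\begin{proof}
Let \(C\) be a closed integral curve in a fiber of \(\pi\).
The image of \(G\times C\) in \(G\times X'\) under \((g,x)\mapsto (g,\pi(gx))\) is irreducible and proper over \(G\), and its fiber over the identity is a point.
Hence \(\pi(gC)\) is a point for general \(g\), and then for all \(g\), this condition being closed.
So \(G\) permutes the fibers of \(\pi\).

The image of \(G\times X\) under \((g,x)\mapsto(g,\pi(x),\pi(gx))\) is therefore proper and bijective over \(G\times X'\).
As \(G\times X'\) is normal and the characteristic is zero, this image is the graph of a morphism \(G\times X'\to X'\).
This morphism is the required action.
\end{proof}

\begin{lem}
\label{lem_nonscheme}
Let \(X\) be a smooth separated algebraic space of finite type, and let \(m\subset X\) be a complete integral curve on which every line bundle of \(X\) has degree zero.
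Then \(X\) is not a scheme.
\end{lem}

\begin{proof}
Suppose that a closed point \(x\in m\) has an affine open neighborhood.
On it, choose a regular function which vanishes at \(x\) but not identically on \(m\).
The closure of its zero set is an effective Cartier divisor on \(X\) which meets \(m\) without containing it.
It has positive degree on \(m\), a contradiction.
\end{proof}

\subsection{Invariant divisors}

\begin{defn}
Let \(X\) be a \(G\)-space and let \(Z\subsetneq X\) be an irreducible closed \(G\)-stable subset.
An \emph{invariant divisor over \(Z\)} consists of a smooth \(G\)-variety \(X'\), an equivariant birational morphism \(\pi:X'\to X\), not necessarily proper, and a \(G\)-stable prime divisor \(E\subset X'\) whose image is a dense subset of \(Z\).
We denote by \(v_E\) the order of vanishing along \(E\), a valuation of \(k(X)\).
\end{defn}

\begin{lem}
\label{lem_divisor}
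There is an invariant divisor over every such \(Z\).
\end{lem}

\begin{proof}
The group \(G\) acts on the normalization of the blowup of \(X\) along \(Z\).
Some component of the exceptional divisor dominates \(Z\), and it is \(G\)-stable because \(G\) is connected.
Its generic point has codimension one, so it is smooth and lies in the schematic locus.
We take for \(X'\) the smooth part of that locus.
\end{proof}

\subsection{Local structure and slices}

We use the local structure theorem only for homogeneous spaces, in the following form.

\begin{prop}[\cite{BLV}]
\label{prop_BLV}
Let \(Y\) be a homogeneous space of \(G\) with an open \(B\)-orbit \(Y^\circ\), let \(P\supset B\) be the stabilizer of the subset \(Y^\circ\), and let \(y\in Y^\circ\).
Then \(P_y\) is contained in a Levi subgroup of \(P\) and contains the derived group of that Levi subgroup.
In particular, \(P_y\) is reductive.
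\end{prop}

We also need the extension of Luna's slice theorem to algebraic spaces.
The acting group does not have to be reductive.

\begin{prop}[{\cite[Theorem~1.1 and Section~4]{AHR}}]
\label{prop_AHR}
Let a linear algebraic group \(P\) act on a separated algebraic space \(X\) of finite type over \(k\), and let \(y\in X(k)\) have reductive stabilizer.
Then there are an affine \(P\)-scheme \(W\) of finite type, a point \(z\in W(k)\) with \(P_z=P_y\), and a \(P\)-equivariant \'etale morphism \(W\to X\) sending \(z\) to \(y\).
\end{prop}

\section{\'Etale charts along a spherical orbit}
\label{section_charts}

\subsection{Lifting semi-invariants}

Let \(X'\) be a smooth \(G\)-variety with function field \(K\), and let \(E\) be a \(G\)-stable prime divisor on it.
A function \(g\in K^\times\) with \(v_E(g)=m\) defines a non-zero rational section \(\bar g\) of the \(G\)-linearized line bundle \(\cO(-mE)|_E\).
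We call it the \emph{initial form} of \(g\).
Every non-zero rational section of this bundle is an initial form.
The following is a variant of the approximation lemma of Luna--Vust theory \cite{LV,Knop}.

\begin{lem}
\label{lem_lift}
Every semi-invariant rational section \(\sigma\) of \(\cO(-mE)|_E\) is the initial form of a semi-invariant \(g\in K\) of the same weight, with \(v_E(g)=m\).
\end{lem}

\begin{proof}
By Sumihiro's theorem \cite{Sumihiro}, we may replace \(X'\) with a \(G\)-stable open subset which meets \(E\) and embeds equivariantly in the projectivization of a \(G\)-module.
Let \(R=\bigoplus_d R_d\) be the homogeneous coordinate ring of its closure.
Elements of \(R_d\) are sections of \(\cO(d)\) on \(X'\).
Let \(R_d^{j}\subset R_d\) be the \(G\)-submodule of those which vanish to order at least \(j\) along \(E\), and let \(\bar R_d^{j}\) be its image in \(H^0(E,\cO(d)(-jE)|_E)\).

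Write \(\sigma\) as the initial form of a quotient \(a_0/b_0\) with \(a_0,b_0\in R_d\), and let \(j\) be the order of \(b_0\) along \(E\).
The finite dimensional vector space
\[ \{\beta\in \bar R_d^{j}\mid \sigma\beta\in \bar R_d^{j+m}\} \]
is \(B\)-stable, and it is non-zero because it contains the image of \(b_0\).
It thus contains a semi-invariant \(\beta\), and \(\sigma\beta\) is semi-invariant too.
Since \(G\)-modules are completely reducible, \(\beta\) and \(\sigma\beta\) lift to semi-invariants \(b\in R_d^{j}\) and \(a\in R_d^{j+m}\) of the same respective weights.
We take \(g=a/b\).
\end{proof}

\subsection{The chart and its function field}

\begin{prop}
\label{prop_chart}
Let \(X\) be a normal \(G\)-space with function field \(K\).
Let \(Y\) be a non-dense \(G\)-orbit containing an open \(B\)-orbit \(Y^\circ\), and let \(E\) be an invariant divisor over \(\overline Y\).
Then there are a normal affine \(B\)-variety \(W\) with function field \(L\), a \(B\)-equivariant \'etale morphism \(f:W\to X\), and a valuation \(w\) of \(L\) extending \(v_E\), with the following properties.
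\begin{enumerate}
\item Some \(B\)-orbit \(Z\subset W\) maps isomorphically onto \(Y^\circ\), and the center of \(w\) on \(W\) is \(\overline Z\).
\item For each semi-invariant \(h\in L\), there is a semi-invariant \(g\in K\) of the same weight such that \(w(h-g)>w(h)\).
\item The field \(L\) is generated by \(K\) and \(L^B\), and \(L^B\) is a finite extension of \(K^B\).
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{The chart.}
Let \(y\in Y^\circ\) and let \(P\) be as in Proposition~\ref{prop_BLV}.
As \(P_y\) is reductive, Proposition~\ref{prop_AHR} applies to the action of \(P\) on \(X\) and gives \(f:W\to X\) and \(z\in W\).
The scheme \(W\) is normal, being \'etale over \(X\).
We replace it with the connected component of \(z\), which is an affine \(P\)-variety.
Since \(P_z=P_y\), the orbit \(Z=Pz\) maps isomorphically onto \(Py=Y^\circ\).
In particular, \(Z\) is a \(B\)-orbit.

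\textbf{The valuation.}
Let \(\pi:X'\to X\) be the model which carries \(E\), and put \(W'=W\times_X X'\).
This is a scheme, \'etale over \(X'\) with generic fiber \(\Spec L\).
So it is a smooth \(B\)-variety with function field \(L\).

The subset \(E^\circ=E\cap\pi^{-1}(Y^\circ)\) is open and dense in \(E\).
The composite
\[ E^\circ\longrightarrow Y^\circ\simeq Z\subset W \]
defines a \(B\)-equivariant section of \(W'\to X'\) over \(E^\circ\).
A section of an \'etale morphism is an open immersion.
Hence the closure of its image is a \(B\)-stable prime divisor \(E'\subset W'\) which maps birationally to \(E\).
Let \(w\) be the order of vanishing along \(E'\).
It extends \(v_E\) because \(W'\to X'\) is \'etale, and its center on \(W\) is \(\overline Z\).
This proves (1).

\textbf{Semi-invariants.}
Let \(h\in L\) be semi-invariant and let \(m=w(h)\).
The section above identifies \(\cO(-mE')|_{E'}\) with \(\cO(-mE)|_E\) over \(E^\circ\), in a \(B\)-equivariant way.
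The initial form of \(h\) is thus a semi-invariant rational section of \(\cO(-mE)|_E\).
Lemma~\ref{lem_lift} gives a semi-invariant \(g\in K\) with the same weight, the same order and the same initial form as \(h\).
This proves (2).

\textbf{The function field.}
For every closed point \(x\in W\), the group \(U_x\) has finite index in \(U_{f(x)}\), because \(f\) has finite fibers.
Closed subgroups of \(U\) are connected in characteristic zero, so \(U_x=U_{f(x)}\).
Distinct points of a fiber of \(f\) therefore lie in distinct \(U\)-orbits.
By Rosenlicht's theorem, finitely many elements of \(L^U\) separate the \(U\)-orbits in a dense open subset of \(W\).
Together with \(K\) they separate the general points of \(W\), so \(L=K\cdot L^U\).

The ideal of denominators of an element of \(L^U\) is a non-zero rational \(U\)-submodule of \(k[W]\), so it contains a non-zero invariant.
Thus \(L^U\) is the fraction field of \(k[W]^U\).
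This ring is a rational \(T\)-module, so it is spanned by semi-invariants.
By (2), each semi-invariant of \(L\) is the product of an element of \(K\) and an element of \(L^B\).
We conclude that \(L=K\cdot L^B\).

Finally, the minimal polynomial over \(K\) of an element of \(L^B\) has its coefficients in \(K^B\), and has degree at most \([L:K]\).
So \(L^B\) is finite over \(K^B\), which proves (3).
\end{proof}

\begin{cor}
\label{cor_central}
In the setting of Proposition~\ref{prop_chart}, assume that \(v_E\) is trivial on \(K^B\).
Then \(Y\subset X^{\sch}\).
\end{cor}

\begin{proof}
The valuation \(w\) is trivial on \(L^B\), since this field is algebraic over \(K^B\).
Let \(h\in L^B\) be non-zero.
By (2), there is \(g\in K^B\) with \(w(h-g)>0\).
As \(h-g\in L^B\), we get \(h=g\).
Hence \(L^B=K^B\), and \(L=K\) by (3).
By Lemma~\ref{lem_open}, \(f\) is an open immersion.
So \(X^{\sch}\) contains \(Y^\circ\), and therefore \(Y\).
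\end{proof}

\section{Spherical algebraic spaces}
\label{section_spherical}

\begin{proof}[Proof of Theorem~\ref{thm_spherical}]
Let \(X\) be a normal \(G\)-space with a dense \(B\)-orbit, so that \(k(X)^B=k\).
The dense \(G\)-orbit lies in \(X^{\sch}\).
Let \(Y\) be any other orbit, and let \(E\subset X'\) be an invariant divisor over \(\overline Y\).

The variety \(X'\) is spherical, so it has finitely many \(B\)-orbits \cite{Brion,Vinberg}.
In particular \(E\) has a dense \(B\)-orbit, whose image is a dense, hence open, \(B\)-orbit in \(Y\).
The valuation \(v_E\) is trivial on \(k(X)^B=k\).
Corollary~\ref{cor_central} gives \(Y\subset X^{\sch}\).
\end{proof}

\begin{cor}
\label{cor_contraction}
Assume that \(k=\bbC\).
Let \(X\) be a complete spherical \(G\)-variety, and let \(\pi:X\to X'\) be a surjective holomorphic map with connected fibers onto a normal compact complex space.
Then \(X'\) is a spherical \(G\)-variety and \(\pi\) is an equivariant morphism.
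\end{cor}

\begin{proof}
The space \(X'\) is Moishezon, as the image of a Moishezon space.
By \cite{Artin}, it is a proper algebraic space and \(\pi\) is algebraic.
The action descends by Lemma~\ref{lem_descent}, and the image of the dense \(B\)-orbit is a dense \(B\)-orbit.
Theorem~\ref{thm_spherical} applies.
\end{proof}

\section{Torus actions of complexity one}
\label{section_torus}

In positive complexity, the chart of Proposition~\ref{prop_chart} need not be birational.
For a torus action of complexity one, we show that it comes from an open subset by base change on a curve.

\begin{proof}[Proof of Theorem~\ref{thm_threshold}(1)]
The product of \(T\) with a normal separated surface which is not a scheme \cite{Knutson} gives the example of complexity two.

Now let \(X\) be a normal \(T\)-space of complexity one, with function field \(K\), and let \(Y\) be an orbit.
Here \(B=T\), so \(Y^\circ=Y\), and \(Y\) is not dense.
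Let \(C\) be the smooth projective curve with function field \(K^T\).
Let \(\Gamma\subset X\times C\) be the closure of the graph of the invariant rational map \(\varphi:X\dashrightarrow C\).

\textbf{Step 1: reduction to the case when \(\varphi\) is a morphism.}
If \(\Gamma\) contains \(\overline Y\times C\), we apply Lemma~\ref{lem_divisor} to this subset of \(\Gamma\).
We obtain an invariant divisor \(E\) over \(\overline Y\) which dominates \(C\).
Then \(v_E\) is trivial on \(K^T\), and Corollary~\ref{cor_central} applies.

Otherwise, the proper birational morphism \(\Gamma\to X\) has finite fibers over a \(T\)-stable open neighborhood of \(Y\).
It is an isomorphism there, since \(X\) is normal.
We replace \(X\) with this neighborhood, so that \(\varphi\) is a morphism.

\textbf{Step 2: the curve of the chart.}
Choose an invariant divisor over \(\overline Y\), and let \(W\), \(f\), \(L\), \(Z\) and \(w\) be as in Proposition~\ref{prop_chart}.
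Let \(p:C'\to C\) be the normalization of \(C\) in \(L^T\).
As \(W\) is normal, \(\varphi\circ f\) lifts to an invariant morphism \(\psi:W\to C'\).
This morphism is affine, and it sends \(Z\) to a point \(c'\).

The restriction of \(w\) to \(L^T\) is a positive multiple of the order at \(c'\).
By Proposition~\ref{prop_chart}(2), \(w\) takes the same values on \(L^T\) as on \(K^T\).
Hence \(p\) is \'etale at \(c'\).

\textbf{Step 3: descent of the chart.}
Let \(h_1,\ldots,h_s\) be semi-invariant generators of \(k[W]\).
By Proposition~\ref{prop_chart}(2), we have \(h_i=u_ig_i\), with \(g_i\in K\), \(u_i\in L^T\) and \(w(u_i)=0\).
Choose an affine neighborhood \(C_0'\) of \(c'\) on which \(p\) is \'etale and all the \(u_i\) are units, and such that \(C_0=p(C'_0)\) is affine.
After replacing \(W\) with \(\psi^{-1}(C_0')\), we have
\[ k[W]=k[C'_0][g_1,\ldots,g_s]. \]

Put \(A=k[C_0][g_1,\ldots,g_s]\subset K\) and \(V=\Spec A\).
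Since \(T\) is connected, \(K^T\) is algebraically closed in \(K\).
So \(K\otimes_{K^T}L^T\) is a field, and it equals \(L\) by Proposition~\ref{prop_chart}(3).
By flatness, \(A\otimes_{k[C_0]}k[C_0']\) embeds in this field, and its image is \(k[W]\).
Therefore \(W=V\times_{C_0}C_0'\).
In particular, \(W\to V\) is \'etale and surjective, and comparing degrees shows that \(k(V)=K\).

The scheme \(W\times_V W\) is reduced, and each of its components dominates \(V\).
The two morphisms from it to \(X\) induced by \(f\) agree at the generic points, because \(k(V)=K\).
They agree everywhere because \(X\) is separated.
Hence \(f\) descends to a morphism \(V\to X\), which is \'etale and birational.
By Lemma~\ref{lem_open} it is an open immersion, and its image contains \(Y\).
\end{proof}

\section{Actions on algebraic spaces which are not schemes}
\label{section_examples}

\subsection{Complexity one}

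The first examples for \(\PGL_2\) are those of \cite{LMV}.
We give a short one without a dense orbit.
It uses the classical device of contracting one of two numerically equivalent rulings of a quadric surface.

\begin{exa}
\label{exa_quadric}
Let \(q\) be a non-degenerate quadratic form in three variables.
The group \(\PGL_2\simeq\SO(q)\) acts on the smooth quadric
\[ Q=\{q(x_0,x_1,x_2)+y_0y_1=0\}\subset\bbP^4. \]
The general members of the pencil \([y_0:y_1]\) are copies of \(\bbP^1\times\bbP^1\) with the diagonal action, so the complexity is one.
Let \(X_1\) be the blowup of \(Q\) along the base conic of the pencil.
Let \(F\) be a smooth fiber of \(X_1\to\bbP^1\), and let \(X_2\) be the blowup of \(X_1\) along the diagonal of \(F\).

The strict transform \(F'\simeq\bbP^1\times\bbP^1\) of \(F\) has normal bundle \(\cO(-1,-1)\).
The Picard group of \(X_2\) is generated by the pullbacks of the hyperplane class and of the two exceptional divisors.
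Each of them restricts to \(\cO(1,1)\) on \(F'\).
So every line bundle on \(X_2\) has the same degree on the two rulings of \(F'\).

By the criterion of Moishezon and Artin \cite{Artin}, a divisor which is a \(\bbP^1\)-bundle, and whose normal bundle has degree \(-1\) on the fibers, can be blown down to its base in a smooth algebraic space.
Contracting one ruling of \(F'\) gives a smooth proper space \(X\), on which \(\PGL_2\) acts by Lemma~\ref{lem_descent}.
A line of the other ruling maps isomorphically onto a curve on which every line bundle of \(X\) has degree zero.
By Lemma~\ref{lem_nonscheme}, \(X\) is not a scheme.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm_threshold}(2)]
If \(G\) is not a torus, there is a parabolic subgroup \(P\), containing the Borel subgroup opposite to \(B\), with a surjection onto \(\PGL_2\).
Let \(X\) be as in Example~\ref{exa_quadric}.
Then \(G\times^P X\) is a Zariski locally trivial bundle over \(G/P\) with fiber \(X\).
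It is smooth and proper, and it is not a scheme because its fibers are not.
The group \(B\) has an open orbit in \(G/P\), with stabilizer \(B\cap P\), and this stabilizer maps onto a Borel subgroup of \(\PGL_2\).
So the complexity is one.
\end{proof}

\subsection{Homogeneous spaces of higher complexity}

We first find a two-parameter family of orbits in the boundary, following Akhiezer's comparison of modality and complexity \cite{Akhiezer}.
Equivariant resolution of singularities and of rational maps \cite{Kollar} is used freely.

\begin{prop}
\label{prop_family}
Assume that \(G/H\) has complexity at least two.
Then it has a smooth projective embedding \(X_1\) which contains a smooth closed \(G\)-stable subvariety \(Z\subsetneq X_1\) with a surjective \(G\)-invariant morphism \(Z\to\bbP^2\).
\end{prop}

\begin{proof}
Choose algebraically independent \(f_1,f_2\in k(G/H)^B\).
Let \(R\) be the homogeneous coordinate ring of an equivariant projective embedding of \(G/H\).
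For large \(d\), the space of \(s\in R_d\) such that \(sf_1\) and \(sf_2\) lie in \(R_d\) is non-zero and \(B\)-stable.
Let \(s_0\) be a semi-invariant in it, of weight \(\lambda\), and put \(s_i=s_0f_i\).
If \(V\) is the simple \(G\)-module of highest weight \(\lambda\), the \(s_i\) define a \(G\)-linear map \(V\otimes k^3\to R_d\).
We obtain an equivariant morphism
\[ \gamma:G/H\longrightarrow\bbP(V^*\otimes k^3). \]

Let \(\xi\in V^*\) be a lowest weight vector and let \(\mu\) be a regular dominant cocharacter.
For general \(x\), we have
\[ \lim_{t\to0}\mu(t)\gamma(x)=[\xi\otimes(s_0(x),s_1(x),s_2(x))]. \]
Since \(f_1\) and \(f_2\) are algebraically independent, the closure of the image of \(\gamma\) contains the Segre product \(G[\xi]\times\bbP^2\).

Take a smooth projective embedding \(X_1\) to which \(\gamma\) extends.
Let \(Z\) be a component of the preimage of \(G[\xi]\times\bbP^2\) which maps onto \(\bbP^2\).
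It is \(G\)-stable and has no dense orbit, so it lies in the boundary.
An equivariant embedded resolution makes it smooth.
\end{proof}

We finish with an equivariant version of Hironaka's construction, in which the two branches of a node are blown up one after the other \cite[Appendix~B]{Hartshorne}.

\begin{proof}[Proof of Theorem~\ref{thm_threshold}(3)]
\textbf{Step 1: a stable subvariety with two branches.}
Let \(X_1\) and \(Z\) be as in Proposition~\ref{prop_family}.
The Stein factorization of \(Z\to\bbP^2\) gives an invariant morphism \(g:Z\to S\), with connected fibers, onto a normal projective surface.
Let \(S^\circ\) be a smooth dense open subset over which \(g\) is smooth.
Choose an integral curve \(C\subset S\) with an ordinary node at a point \(o\in S^\circ\), and number its two branches at \(o\).

Let \(D\) be the closure of \(g^{-1}(C\cap S^\circ)\), and put \(F=g^{-1}(o)\).
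Then \(D\) is irreducible, \(G\)-stable, and of codimension \(r\geq2\) in \(X_1\).
At each point of \(F\), it is \'etale locally the union of two numbered branches
\[ D_1=\{x=z_1=\cdots=z_{r-1}=0\},\qquad D_2=\{y=z_1=\cdots=z_{r-1}=0\}, \]
where \(x,y,z_1,\ldots,z_{r-1}\) are part of a system of coordinates.
The other singular points of \(D\) form a closed set disjoint from \(F\).
After equivariant blowups over that set, we may assume that \(D\setminus F\) is smooth.

\textbf{Step 2: the modification.}
Over \(X_1\setminus F\), we blow up \(D\).
Over an \'etale chart as above, we blow up \(D_1\), then the strict transform of \(D_2\).
Away from \(F\) the two prescriptions coincide, and along \(F\) the numbering of the branches is the same in all charts.
These modifications are thus isomorphic on the overlaps.
The isomorphisms are unique, so they form an \'etale descent datum.
We obtain a smooth algebraic space \(X\) with a proper morphism to \(X_1\), which is an isomorphism over \(X_1\setminus D\).

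The construction commutes with smooth base change.
The action and the projection \(G\times X_1\to X_1\) pull back \(D\), with its numbered branches, to the same data, because \(g\) is invariant.
So the action lifts to \(X\), and \(G/H\) is its open orbit.

\textbf{Step 3: a numerically trivial curve.}
Since \(D\) is irreducible, the exceptional locus of \(X\to X_1\) is a single prime divisor \(E\).
The Picard group of \(X\) is therefore generated by \(E\) and by pullbacks from \(X_1\).
In a chart along \(F\), we have \(E=E_1+E_2\), where \(E_1\) is the pullback of the first exceptional divisor and \(E_2\) is the second exceptional divisor.

The fiber of the first blowup over a point of \(F\) is \(\bbP^{r-1}\), with coordinates \([x:z_1:\cdots:z_{r-1}]\).
The strict transform of \(D_2\) meets it in the reduced point \([1:0:\cdots:0]\).
Let \(m\subset X\) be the strict transform of a line through this point.
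Then \(E_1\cdot m=-1\) and \(E_2\cdot m=1\), so \(E\cdot m=0\).
As \(m\) is contracted in \(X_1\), every line bundle on \(X\) has degree zero on \(m\).
By Lemma~\ref{lem_nonscheme}, \(X\) is not a scheme.
\end{proof}

\begin{thebibliography}{LMV89}

\bibitem[Akh88]{Akhiezer}
D.~Akhiezer, \emph{On modality and complexity of actions of reductive groups}, Russian Math. Surveys \textbf{43} (1988).

\bibitem[AHR20]{AHR}
J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[Art70]{Artin}
M.~Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. \textbf{91} (1970), 88--135.

\bibitem[Bri86]{Brion}
M.~Brion, \emph{Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}, Manuscripta Math. \textbf{55} (1986), 191--198.

\bibitem[BLV86]{BLV}
M.~Brion, D.~Luna and Th.~Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

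\bibitem[GS15]{GS}
A.~Geraschenko and M.~Satriano, \emph{Toric stacks II: Intrinsic characterization of toric stacks}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1073--1094.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[HW90]{HW}
A.~Huckleberry and T.~Wurzbacher, \emph{Multiplicity-free complex manifolds}, Math. Ann. \textbf{286} (1990), 261--280.

\bibitem[Hur11]{Huruguen}
M.~Huruguen, \emph{Toric varieties and spherical embeddings over an arbitrary field}, J. Algebra \textbf{342} (2011), 212--234.

\bibitem[Kno91]{Knop}
F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[Knu71]{Knutson}
D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[Kol07]{Kollar}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Annals of Math. Studies 166, Princeton University Press, 2007.

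\bibitem[Lun92]{Luna}
D.~Luna, \emph{Toute vari\'et\'e de Moisezon presque homog\`ene sous un tore est un sch\'ema}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{314} (1992).

\bibitem[LMV89]{LMV}
D.~Luna, L.~Moser-Jauslin and Th.~Vust, \emph{Almost homogeneous Artin--Moi\v{s}ezon varieties under the action of \(\mathrm{PSL}_2(\bbC)\)}, Topological methods in algebraic transformation groups, Progr. Math. 80, Birkh\"auser, 1989.

\bibitem[LV83]{LV}
D.~Luna and Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Sum74]{Sumihiro}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Vin86]{Vinberg}
\`E.~Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

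\bibitem[Wed18]{Wedhorn}
T.~Wedhorn, \emph{Spherical spaces}, Ann. Inst. Fourier \textbf{68} (2018), 229--256.

\end{thebibliography}
\end{document}
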